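\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\cT}{\textup{(T)}}
\newcommand{\cP}{\textup{(P)}}
\newcommand{\cL}{\textup{(L)}}
\newcommand{\cE}[1]{\textup{(E#1)}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\codim}{codim}

\title[Fano blowups of generalized Grassmannians]{Fano blowups of generalized Grassmannians along smooth Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

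\begin{document}

\begin{abstract}
Let $X$ be a rational homogeneous variety of Picard number one, index $\iota$ and dimension at least three, in any characteristic.
Given smooth Schubert varieties in arbitrary position in $X$, we determine when the blowup of the product of their ideals is a smooth Fano variety.
This happens exactly when two local conditions hold and either a certain total weight is less than $\iota$, or the centers form one of three exceptional configurations.
Masamura proved the case in which $X$ is an ordinary Grassmannian and the centers have the form $\Gr(d,W)$ and meet transversely.
We remove all three restrictions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many Fano varieties of higher Picard number are blowups of homogeneous varieties, and one would like to know which centers can be used.
For a single smooth Schubert variety, the answer over $\CC$ is due to Hu, Ke, Li, and Song for Grassmannians \cite[Theorem~1.1]{HKLS}, and to Biswas and Saha for flag varieties \cite[Corollary~3.11]{BS}.
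With several centers, their relative position matters.
Massarenti and Rischter treat general points on Grassmannians and quadrics \cite{MR}, and Suyama treats building sets of coordinate subspaces of a projective space \cite{Suy}.

The work closest to ours is that of Masamura \cite{Mas}, which answers two questions of Casagrande on Fano fourfolds \cite{Cas}.
He blows up $\Gr(d,V)$, where $\dim V=n+1\ge4$, along subvarieties $\Gr(d,W_i)$ of codimension $r_i\ge2$ that meet transversely.
By \cite[Theorem~1.1]{Mas}, the Fano condition for $d\ne2$ is $\sum_i(r_i-1)\le n$.
For $d=2$, it is that $\sum_i(r_i-1)\le2n+1$, and that $\sum_{i\in I}(r_i-1)\le n$ whenever $\bigcap_{i\in I}W_i\ne0$.

We solve the problem for every rational homogeneous variety of Picard number one and dimension at least three, for all smooth Schubert varieties, and with no assumption on their position.

The ground field is algebraically closed, of any characteristic.
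Let $X$ be a generalized Grassmannian, that is, the quotient of a simple group $G$ by a reduced maximal parabolic subgroup, and let $\iota$ be its Fano index.
A Schubert variety is the closure of an orbit of some Borel subgroup, and different Schubert varieties may belong to different Borel subgroups.
Let $Z_1,\dots,Z_s\subseteq X$ be distinct smooth Schubert varieties of codimension $r_1,\dots,r_s\ge2$, called the \emph{centers}.
The \emph{joint blowup} $\pi\colon\tilde X\to X$ is the blowup of the ideal $\Ic_{Z_1}\cdots\Ic_{Z_s}$.
Equivalently, we blow up the inverse images of the centers one after another, in any order.
For transverse centers, this is the variety studied in \cite{Mas}.
In general it can be singular, and we include smoothness in the meaning of the word Fano.

Define the \emph{weights} $m_1,\dots,m_s$ by the triangular system
\[
	\sum_{j\,:\,Z_j\supseteq Z_i}m_j=r_i-1\qquad(1\le i\le s).
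\]
The weight of a line $\ell\subseteq X$ is $w(\ell)\coloneqq\sum_{Z_i\cap\ell\ne\emptyset}m_i$.
A center is \emph{minimal} if it contains no other center.
Our criterion uses three conditions.
\begin{itemize}
	\item[\cT] For every point $p\in X$, the minimal elements among the centers through $p$ meet transversely at $p$.
	\item[\cP] Every weight $m_i$ is positive.
	\item[\cL] Every line $\ell\subseteq X$ satisfies $w(\ell)<\iota$.
\end{itemize}
It also involves three exceptional configurations.
\begin{itemize}
	\item[\cE1] $X=\Gr(1,V)$ is a projective space, and $V=W_1\oplus W_2\oplus W_3$.
		The minimal centers are the three subspaces $\Gr(1,W_j)$, and the span of any two of them is a center or a hyperplane.
	\item[\cE2] $s=2$, $r_1=r_2=\iota$, and no line meets both centers.
	\item[\cE3] There is an isomorphism $X\cong\Gr(2,V)$ under which $Z_i=\Gr(2,W_i)$ for hyperplanes $W_i\subseteq V$.
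		Moreover, $\iota\le s<2\iota$, and any $\iota=\dim V$ of the hyperplanes have intersection zero.
\end{itemize}

\begin{thm}[Theorem~\ref{thm:main}]\label{intro:main}
Let $X$ be a generalized Grassmannian of dimension at least three, and let $\tilde X$ be its joint blowup along distinct smooth Schubert varieties of codimension at least two.
The following are equivalent.
\begin{enumerate}
	\item $\tilde X$ is Fano.
	\item \cT, \cP, and \cL\ hold, and $\sum_im_i<2\iota$.
	\item \cT\ and \cP\ hold, and either $\sum_im_i<\iota$ or one of \cE1, \cE2, \cE3 holds.
\end{enumerate}
\end{thm}

In the Fano case, the proof shows that $\tilde X$ is obtained by blowing up the strict transforms of the centers in order of increasing dimension, each blowup having a smooth center.
Hence $\rho(\tilde X)=s+1\le2\iota$, and equality occurs only in \cE3.
The plane has to be excluded because of the del Pezzo surfaces.

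For ordinary Grassmannians, the result reads as follows.

\begin{thm}[Corollary~\ref{cor:grass}]\label{intro:grass}
Let $\dim V=n+1\ge4$ and $1\le d\le(n+1)/2$.
Let $\tilde X$ be the joint blowup of $\Gr(d,V)$ along distinct subvarieties $Z_i=\{P\mid U_i\subseteq P\subseteq W_i\}$ of codimension at least two.
Then $\tilde X$ is Fano if and only if \cT, \cP, and one of the following hold.
\begin{enumerate}
	\item $\sum_im_i\le n$.
	\item $d=1$ and \cE1 holds, or $d=2$ and \cE3 holds.
	\item $d=2$, and the centers are $\Gr(2,W)$ and $\Gr(2,W')$, where $V=W\oplus W'$ and $\dim W=\dim W'$.
	\item $n+1=2d$, and the centers are $\{P\mid U\subseteq P\}$ and $\Gr(d,W)$, where $V=U\oplus W$ and $\dim U=2$.
\end{enumerate}
\end{thm}

For transverse centers, $m_i=r_i-1$, and \cT\ and \cP\ are automatic.
If moreover every $U_i$ is zero, we get back the criterion of \cite{Mas}.
For $d\ge3$, case (4) shows that this criterion does not extend unchanged to other Schubert centers: they are disjoint, $\sum_i(r_i-1)=2n$, and $\tilde X$ is Fano.

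The proof has a local part and a global part.
For smooth centers with smooth intersections in any smooth variety, we show that \cT\ and \cP\ hold exactly when $\tilde X$ is smooth and $-K_{\tilde X}$ is $\pi$-ample (Proposition~\ref{prop:local}).
Here \cT\ is the building set condition of De Concini--Procesi \cite{DP} and Li \cite{Li}, whose results give one implication.
For the global part, we test $-K_{\tilde X}$ on lifts of lines and conics, as in \cite{Mas}.
We find these curves in all Lie types at once, from the theorem of Fulton and Woodward that quantum products of Schubert classes never vanish \cite{FW}.
The configurations \cE2 and \cE3 come from the two cases of equality in a degree estimate.
We use the classification of smooth Schubert varieties \cite{HM,RS,HK}, and we use Masamura's theorem for hyperplane centers in $\Gr(2,V)$.
In symplectic Grassmannians, centers can have singular intersections even when $\tilde X$ is Fano (Example~\ref{exa:sympl}), and these need a separate argument.

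\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the general results on joint blowups, including the local criterion.
Section~\ref{sec:main} turns to Schubert centers and proves Theorems~\ref{intro:main} and~\ref{intro:grass}.

\section{Preliminaries and joint blowups}\label{sec:prelim}

The aim of this section is the local criterion, which does not depend on homogeneity.

\subsection{Notation and conventions}

Varieties are irreducible.
For a projective birational morphism $Y\to X$ of smooth varieties, $K_{Y/X}$ is the effective Jacobian divisor; its support is the exceptional locus.
Smooth subvarieties \emph{meet transversely at $p$} if the conormal spaces at $p$ of those containing $p$ form a direct sum.
They \emph{meet cleanly} if all their scheme-theoretic intersections are smooth.

We write a generalized Grassmannian as $X=G/P_\alpha$, where $\alpha$ is a simple root in Bourbaki's numbering.
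As usual, the pairs $(B_n,\alpha_n)$, $(C_n,\alpha_1)$, and $(G_2,\alpha_1)$ are replaced by $(D_{n+1},\alpha_{n+1})$, $(A_{2n-1},\alpha_1)$, and $(B_3,\alpha_1)$.
This does not change $X$ and loses no Schubert variety.
We embed $X$ by the ample generator $\Oc_X(1)$ of its Picard group, so that $-K_X=\Oc_X(\iota)$.
Schubert varieties are scheme-theoretically cut out in $X$ by linear forms \cite{Ram}.

\begin{lem}\label{lem:lines}
The scheme $\Fc$ of lines on a generalized Grassmannian $X$ is a smooth variety, and the lines through a point form an irreducible family of dimension $\iota-2$.
If $M\subsetneq X$ is a closed subvariety, then the lines meeting $M$ form an irreducible family of codimension $\codim M-1$ in $\Fc$.
Its general member passes through a general point of $M$ and is not contained in $M$.
If $\dim X\ge2$, then $\iota\ge3$.
\end{lem}

\begin{proof}
As $T_X$ is globally generated, $\Fc$ is smooth, and the scheme of lines through a point is smooth of dimension $\iota-2$.
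Both schemes are connected by Borel's fixed point theorem, because a Borel subgroup stabilizes only one line.
Hence the pairs $(x,\ell)$ with $x\in\ell\cap M$ form a variety of dimension $\dim\Fc+1-\codim M$.
Any two points of $X$ are joined by a chain of lines, so $\ell\not\subseteq M$ for a general pair.
For the same reason, there is more than one line through a point unless $X=\PP^1$.
\end{proof}

\subsection{Joint blowups}

\begin{setting}\label{set:general}
Let $X$ be a smooth variety, and let $Z_1,\dots,Z_s$ be distinct smooth closed subvarieties of codimension $r_i\ge2$.
Define $\pi\colon\tilde X\to X$, the weights $m_i$, and the conditions \cT\ and \cP\ as in the introduction.
Let $E_i$ be the Cartier divisor with ideal $\Ic_{Z_i}\cdot\Oc_{\tilde X}$.
For a subvariety $M\subseteq X$, put $\mu(M)\coloneqq\sum_{Z_i\supseteq M}m_i$.
\end{setting}

The variety $\tilde X$ is the component of $\Bl_{Z_1}X\times_X\dots\times_X\Bl_{Z_s}X$ that dominates $X$.
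Thus each $-E_i$ is $\pi$-nef, and $-\sum_ia_iE_i$ is $\pi$-ample when all $a_i>0$.
Under \cT, two minimal centers lying in a common center are disjoint, since they cannot be transverse at a common point.
If no center contains two minimal centers, then
\begin{equation}\label{eq:total}
	\sum_im_i=\sum_{Z_j\text{ minimal}}(r_j-1).
\end{equation}

\begin{lem}\label{lem:wonderful}
In Setting~\ref{set:general}, assume that the centers meet cleanly and satisfy \cT.
Then $\tilde X$ is smooth and $K_{\tilde X/X}=\sum_im_iE_i$.
If $Z_i$ is minimal, then $E_i$ is a prime divisor.
\end{lem}

\begin{proof}
The hypothesis says that the centers form a building set.
By \cite[Theorems~1.2 and~1.3]{Li}, the morphism $\pi$ is then the composite of the blowups along the strict transforms of the centers in order of increasing dimension, and these strict transforms are smooth.
The blowups preceding that of $Z_j$ are isomorphisms over the generic point of $Z_j$.
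So, if $D_j\subseteq\tilde X$ is the prime divisor created by blowing up $Z_j$, then $E_i=\sum_{Z_j\subseteq Z_i}D_j$ and $K_{\tilde X/X}=\sum_j(r_j-1)D_j=\sum_im_iE_i$.
\end{proof}

\begin{lem}\label{lem:weight}
In Setting~\ref{set:general}, let $M\subsetneq X$ be a closed subvariety of codimension $c$.
Assume \cP, and assume \cT\ at a general point of $M$.
Then $\mu(M)\le c-1$, with equality if and only if $M$ is a center or $c=1$.
\end{lem}

\begin{proof}
Let $Z_1,\dots,Z_t$ be the minimal elements among the centers containing $M$.
Then $\mu(M)\le\sum_{j\le t}(r_j-1)$ by \cP, and $\sum_{j\le t}r_j\le c$ by \cT.
This gives the inequality.
Equality holds exactly when $t=0$ and $c=1$, or $t=1$ and $r_1=c$.
\end{proof}

The next lemma replaces \cite[Lemma~2.6]{Mas} for lines, and needs no transversality.

\begin{lem}\label{lem:lift}
In Setting~\ref{set:general}, let $X$ be a generalized Grassmannian.
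The inclusion of any line $\ell\subseteq X$ has a lift $g\colon\ell\to\tilde X$ such that $\deg g^*E_i\ge1$ whenever $Z_i$ meets $\ell$.
In particular, under \cP\ we have $\deg g^*\sum_im_iE_i\ge w(\ell)$.
\end{lem}

\begin{proof}
If $Z_i$ meets $\ell$ without containing it, then every lift satisfies the inequality for $E_i$.
We use induction on the number of centers containing $\ell$, over all algebraically closed extensions of the ground field at once.
If there is no such center, take the strict transform.

Otherwise, let $M\supseteq\ell$ be an irreducible component of the intersection of these centers.
By Lemma~\ref{lem:lines}, the line $\ell$ is a specialization of lines that meet $M$ and lie in fewer centers.
By induction, there are a discrete valuation ring $R$ and a family of lines $\PP^1_R\to X$ with special member $\ell$, whose generic member has a lift of $E_i$-degree at least one for every $Z_i\supseteq\ell$.
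After blowing up closed points of the special fiber, this lift extends to a morphism to $\tilde X$.
The new special fiber consists of a lift $g$ of $\ell$, with multiplicity one, and of curves mapped to points of $X$.
The latter have nonpositive $E_i$-degree, so $\deg g^*E_i\ge1$ for every $Z_i\supseteq\ell$.
\end{proof}

\subsection{The local criterion}

We need a fact about linear subspaces and a test for transversality.

\begin{lem}\label{lem:linear}
In Setting~\ref{set:general}, assume that $X=\PP^n$, that the centers are linear and satisfy \cT\ and \cP, and that every line has weight less than $n$.
Then no center contains two minimal centers, and $\sum_im_i<n$.
\end{lem}

\begin{proof}
Suppose that the minimal centers $Z_1,Z_2$ lie in a common center.
They are disjoint, so their span $M\ne X$ has codimension $r_1+r_2-n-1$.
By Lemma~\ref{lem:weight}, a line joining them has weight at least $r_1+r_2-2-\mu(M)\ge n$, a contradiction.

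If $\sum_im_i\ge n$, then \eqref{eq:total} gives minimal centers $Z_1,\dots,Z_t$ with $\sum_{j<t}(r_j-1)<n\le\sum_{j\le t}(r_j-1)$.
In the space $\PP^{n-1}$ of lines through a fixed point of $Z_t$, those meeting $Z_j$ form a linear subspace of codimension at most $r_j-1$.
So some line meets all of $Z_1,\dots,Z_t$, and its weight is at least $n$, again a contradiction.
\end{proof}

\begin{lem}\label{lem:fiber}
Let $Y_1,\dots,Y_t$ be smooth closed subvarieties of codimension at least two in a smooth variety $X$.
Let $X_j\to\Bl_{Y_j}X$ be projective birational morphisms from smooth varieties, and let $X'$ be the component of $\bar X\coloneqq X_1\times_X\dots\times_XX_t$ dominating $X$, with its reduced structure.
If $X'$ is smooth and $K_{X'/X}\ge\sum_jK_{X_j/X}|_{X'}$, then the $Y_j$ meet transversely.
\end{lem}

\begin{proof}
Consider the surjection
\[
	\Omega_{\bar X/X}|_{X'}=\bigoplus_j\Omega_{X_j/X}|_{X'}\longrightarrow\Omega_{X'/X}.
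\]
Both sides are cokernels of injective maps between locally free sheaves of equal rank.
Their lengths along a prime divisor are its coefficients in $\sum_jK_{X_j/X}|_{X'}$ and in $K_{X'/X}$, respectively.
By assumption, the kernel is therefore supported in codimension at least two.
The source has projective dimension at most one, so it has no associated point of codimension at least two.
Hence the kernel is zero.

Since $\Omega_X|_{X'}\to\Omega_{X'}$ is injective, it follows that $\Omega_{\bar X}|_{X'}\to\Omega_{X'}$ is an isomorphism.
Thus $\bar X$ is smooth of dimension $\dim X$ along $X'$.
It is connected, being proper over $X$ with connected fibers, so $\bar X=X'$.

Let $y=(y_j)\in\bar X$ lie over $p\in X$.
The cotangent space of $\bar X$ at $y$ is the cokernel of the pullback map
\[
	\Bigl\{(f_j)\in(T_p^\vee X)^{\oplus t}\Bigm|\sum_jf_j=0\Bigr\}\longrightarrow\bigoplus_jT_{y_j}^\vee X_j.
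\]
This cokernel has dimension $\dim X$, so the map is injective.
Now let $\sum_jf_j=0$, where $f_j$ is conormal to $Y_j$ if $p\in Y_j$ and is zero otherwise.
If $p\in Y_j$, then $f_j$ vanishes on some normal direction, because $\codim Y_j\ge2$.
Choose $y_j$ over the corresponding point of $\Bl_{Y_j}X$.
Then every $f_j$ pulls back to zero, and so every $f_j$ is zero.
\end{proof}

\begin{prop}\label{prop:local}
In Setting~\ref{set:general}, assume that the centers meet cleanly.
Then $\tilde X$ is smooth with $\pi$-ample anticanonical divisor if and only if \cT\ and \cP\ hold.
\end{prop}

\begin{proof}
The conditions are sufficient by Lemma~\ref{lem:wonderful}.
Conversely, assume that $\tilde X$ is smooth and that $-K_{\tilde X}$ is $\pi$-ample.
A \emph{stratum} is a component of an intersection of one or more centers.
Call a stratum $S$ \emph{good} if its codimension is the sum of the codimensions of the minimal elements among the centers containing it, and if moreover $m_i>0$ in case $S=Z_i$.
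As the centers meet cleanly, \cT\ and \cP\ together say that all strata are good.

Suppose that $S$ is a maximal stratum which is not good.
Remove from $X$ the strata that do not contain $S$.
Now every intersection of centers is connected and contains $S$, and all strata except $S$ are good.
Write $\sum'$ for a sum over the centers different from $S$, and put $r\coloneqq\codim S$ and $m\coloneqq\sum'm_i$.

Let $F\cong\PP^{r-1}$ be the fiber of $\Bl_SX$ over a point of $S$.
The strict transform of a center $Z_i\ne S$ cuts out a linear subspace $\Lambda_i\subseteq F$.
Since the centers meet cleanly, the strata other than $S$ correspond bijectively to the nonempty intersections of the $\Lambda_i$, preserving inclusions and codimensions.
So the $\Lambda_i$ have weights $m_i$ and satisfy \cT\ and \cP.

Let $\hat X$ be the joint blowup along $S$ and the centers different from $S$.
This family satisfies \cT.
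By Lemma~\ref{lem:wonderful}, the variety $\hat X$ is smooth, the inverse image $D$ of $S$ is a prime divisor, and
\[
	K_{\hat X/X}={\sum}'m_iE_i+(r-1-m)D.
\]
The natural morphism $f\colon\hat X\to\tilde X$ is an isomorphism outside $D$.
We claim that $m<r-1$.

If $f$ is not an isomorphism, then it contracts $D$, because $\tilde X$ is smooth.
Pushing forward gives $K_{\tilde X/X}=\sum'm_iE_i$.
Hence $(r-1-m)D=K_{\hat X/\tilde X}>0$.
If $f$ is an isomorphism, then a fiber of $\pi$ contains the joint blowup of $F$ along the $\Lambda_i$.
On it, $-K_{\tilde X}$ restricts to $(r-1)h-\sum'm_ie_i$, where $h$ is the hyperplane class and $e_i$ is the inverse image of $\Lambda_i$.
This class is ample, so every line in $F$ has weight less than $r-1$ by Lemma~\ref{lem:lift}.
The claim now follows from Lemma~\ref{lem:linear}.

By the claim, $S$ is not a center, since otherwise it would be good.
In both cases above, $K_{\tilde X/X}\ge\sum_im_iE_i$.
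The claim also allows us to apply Lemma~\ref{lem:linear} to $F$, so every center contains exactly one of the minimal centers $Y_1,\dots,Y_t$.
Let $X_j$ be the joint blowup along the centers containing $Y_j$.
The strata of this subfamily contain $Y_j$, hence are good.
By Lemma~\ref{lem:wonderful}, each $X_j$ is smooth, and $\sum_jK_{X_j/X}|_{\tilde X}=\sum_im_iE_i$.
By Lemma~\ref{lem:fiber}, the $Y_j$ meet transversely.
Thus $S$ is good, a contradiction.
\end{proof}

\section{Fano blowups of generalized Grassmannians}\label{sec:main}

We now combine the local criterion with a study of the lines and conics that meet Schubert centers.

\subsection{Setting}

\begin{setting}\label{set:schubert}
In Setting~\ref{set:general}, let $X=G/P_\alpha$ be a generalized Grassmannian of index $\iota$ and dimension at least three, and let the centers be Schubert varieties.
Put $H\coloneqq\pi^*\Oc_X(1)$.
\end{setting}

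Each $H-E_i$ is globally generated, and these linear systems embed $\tilde X$ in the product of $X$ with projective spaces.
So any combination of $H,H-E_1,\dots,H-E_s$ with positive coefficients is ample.
Note also that \cP\ and \cL\ imply $r_i\le\iota$, because a line meeting $Z_i$ has weight at least $r_i-1$.

A \emph{sub-Grassmannian} of $X$ is the closed orbit of a parabolic subgroup.
These are the homogeneous Schubert varieties attached to subdiagrams of the marked Dynkin diagram.
In $\Gr(d,V)$, they are the varieties $\{P\mid U\subseteq P\subseteq W\}$.
We call $X$ \emph{symplectic} if it is the variety $\SG(d,V)$ of isotropic $d$-dimensional subspaces of a symplectic space $(V,\omega)$ of dimension $2n$, with $2\le d<n$.
Its index is $\iota=2n-d+1$.
We quote the following classification; see also \cite[Proposition~3.7]{HM} and \cite[Theorem~1.3]{HK} for its geometric form.

\begin{thm}[{\cite[Theorem~3.8]{RS}}]\label{thm:smooth}
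Let $Z\subsetneq G/P_\alpha$ be a smooth Schubert variety.
\begin{enumerate}
	\item If $\alpha$ is long, then $Z$ is a sub-Grassmannian.
	\item In the symplectic case, $Z=\{P\in\SG(d,V)\mid U\subseteq P\subseteq W\}$ with $U\subseteq W\subseteq U^\perp$.
		Here $W$ is isotropic, or $\dim U^\perp/W\le1$, or $\dim U=d-1$.
	\item In $F_4/P_{\alpha_4}$, the variety $Z$ is a linear space.
	\item In $F_4/P_{\alpha_3}$, which has dimension $20$ and index $7$, we have $\dim Z\le9$.
\end{enumerate}
\end{thm}

By our convention, these four cases cover every $X$.
In the symplectic case, for a subspace $L\subseteq V$ and a vector $v\ne0$, put
\[
	A_L\coloneqq X\cap\Gr(d,L^\perp),\qquad A_v\coloneqq A_{\langle v\rangle},\qquad B_v\coloneqq\{P\in X\mid v\in P\}.
\]
Every $Z$ in (2) lies in some $A_v$.
If $U\ne0$, then $Z$ lies in some $B_v\cong\SG(d-1,v^\perp/v)$, which has codimension $\iota-1$ and has no smooth Schubert divisor unless $d=2$.
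If $U=0$ and $W$ is isotropic, then $\codim Z\ge dn-\binom d2=\iota+(d-2)(n-\frac{d-1}2)$.
So the smooth Schubert varieties $Z\ne X$ of codimension at most $\iota$ are
\begin{equation}\label{eq:list}
\begin{array}{ll}
	A_v&\text{(codimension $d$)},\\
	B_v&\text{(codimension $\iota-1$)},\\
	B_v\cap A_R\ \text{ and }\ \Gr(2,W),\text{ for }d=2&\text{(codimension $\iota$)},
\end{array}
\end{equation}
where $R\ni v$ is an isotropic plane and $W$ is Lagrangian.
The last three varieties lie in $A_u$ exactly when $u\in\langle v\rangle$, $u\in R$, and $u\in W$, respectively.

\begin{lem}\label{lem:sub}
Let $X$ be a generalized Grassmannian.
\begin{enumerate}
	\item A nonempty scheme-theoretic intersection of sub-Grassmannians is a sub-Grassmannian of $X$ and of each of them.
	\item Let $M\subsetneq X$ be a sub-Grassmannian or a linear space, of positive dimension, codimension $c$, and index $\iota_M$.
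		If $X$ is not a projective space, then $\iota_M+c>\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
For a cocharacter $\lambda$ of $G$, let $X_\lambda$ be the linear section of $X$ given by the subspace of maximal $\lambda$-weight in $H^0(X,\Oc_X(1))^\vee$.
It is open and closed in the fixed scheme of $\lambda$, hence smooth, and it is the closed orbit of the parabolic subgroup defined by $\lambda$.
Two parabolic subgroups share a maximal torus.
So two sub-Grassmannians have the form $X_\lambda$ and $X_{\lambda'}$ for cocharacters of one torus, and their intersection is empty or equal to $X_{\lambda+\lambda'}$.
In the latter case, it also arises from $X_\lambda$ by the same construction, applied to $\lambda'$ and the centralizer of $\lambda$.
This proves (1).

If $M$ is linear, then (2) says that $\iota\le\dim X$.
This holds by Lemma~\ref{lem:lines}, as the lines through a point do not fill the tangent space.
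Let $M$ be a sub-Grassmannian.
The bundle $N_{M/X}^\vee(1)$ is globally generated and has determinant $\Oc_M(\iota_M+c-\iota)$.
If (2) fails, then this bundle is trivial, so $c$ linear forms define $M$ in a neighborhood of $M$.
Their zero locus is connected, as $c<\dim X$, so it is $M$.
Hence the class $H-E$ on $\Bl_MX$ is pulled back from $\PP^{c-1}$.
The class $H-2E$ is negative on curves through a general point that lie in a fiber, and so it is not effective.

Choose a Borel subgroup stabilizing $M$, with fixed point $o\in M$, and let $f$ be the linear form defining its Schubert divisor.
If $df\ne0$ at $o$, then the embedded tangent space at $o$ is a Borel-stable subspace not contained in $\{f=0\}$.
The weight of $f$ has multiplicity one, so this subspace contains the torus-fixed point of the open cell, and therefore all of $X$.
This is excluded.
Thus $df$ is a section of the trivial bundle $N_{M/X}^\vee(1)$ vanishing at $o$.
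It is then zero, so $H-2E$ is effective, a contradiction.
\end{proof}

\subsection{Positivity of the anticanonical divisor}

In this subsection, we assume the expected formula
\begin{equation}\label{eq:K}
	-K_{\tilde X}=\iota H-\sum_im_iE_i,
\end{equation}
which is established in Proposition~\ref{prop:structure}.

\begin{prop}\label{prop:positive}
In Setting~\ref{set:schubert}, assume that $\tilde X$ is smooth and that \cP\ and \eqref{eq:K} hold.
If $\sum_im_i<\iota$, or if \cE1 or \cE2 holds, then $\tilde X$ is Fano.
\end{prop}

\begin{proof}
We have $-K_{\tilde X}=(\iota-\sum_im_i)H+\sum_im_i(H-E_i)$, which is ample in the first case.

Assume \cE1, with minimal centers $Z_1,Z_2,Z_3$.
Here $\iota=\dim V$, and inclusion--exclusion gives
\begin{equation}\label{eq:triangle}
	\sum_im_i=\sum_{j=1}^3(\iota-\dim W_j-1)-\sum_{j=1}^3(\dim W_j-1)=\iota.
\end{equation}
So $-K_{\tilde X}=\sum_im_i(H-E_i)$ is globally generated.
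If it is not ample, then some curve $\Gamma$ has $(H-E_i)\cdot\Gamma=0$ for all $i$, and $\pi(\Gamma)$ is a curve.
For $j\le3$, the projection from $Z_j$ contracts $\Gamma$, so $\pi(\Gamma)$ lies in a linear space containing $Z_j$ as a hyperplane.
Hence any line in the span of $\pi(\Gamma)$ meets $Z_1$, $Z_2$, and $Z_3$.
This is impossible, as the sum of the $W_j$ is direct.

Assume \cE2.
The centers are disjoint, and $-K_{\tilde X}=H+(\iota-1)D$ with $D\coloneqq H-E_1-E_2$.
Since $2H+D$ is ample, it is enough to prove that $D$ is nef.
Two Borel subgroups share a maximal torus, so some maximal torus $T$ acts on $\tilde X$.
By Borel's fixed point theorem applied to the Hilbert scheme, we only need to test $D$ on $T$-stable curves $\Gamma$.
If $\Gamma$ misses $E_1$ or $E_2$, then $D\cdot\Gamma\ge0$, because both $H-E_i$ are nef.

Otherwise, $C\coloneqq\pi(\Gamma)$ is a $T$-stable curve that meets both centers and lies in neither, and $\deg C\ge2$.
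Such a curve has two fixed points, and it is a connected component of the fixed scheme of a subtorus $T'$ of codimension one.
So $C\cap Z_i$ is open in the smooth scheme $Z_i^{T'}$, and it must be a single reduced fixed point.
Therefore $D\cdot\Gamma=\deg C-2\ge0$.
\end{proof}

\subsection{Rational curves meeting the centers}

Our source of curves is the small quantum cohomology ring of $X$, in which the parameter $q$ has degree $\iota$.

\begin{lem}\label{lem:quantum}
Let $Y_1,\dots,Y_t$ be Schubert varieties in a generalized Grassmannian of index $\iota$, and put $c\coloneqq\sum_j\codim Y_j$.
Then the $Y_j$ have a common point, or some connected curve of degree at most $c/\iota$ meets them all.
If $c=2\iota$ and no line meets them all, then every point lies on a connected curve of degree two that meets them all.
\end{lem}

\begin{proof}
We may assume that $t\ge2$.
We first work over $\CC$.
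The quantum product of two Schubert classes is nonzero \cite[Theorem~9.1]{FW}, and its coefficients are nonnegative.
Hence $[Y_1]*\dots*[Y_t]$ contains a term $q^a\sigma$, where $\sigma$ is a Schubert class of codimension $c-a\iota\ge0$.
Let $Y_0$ be any Schubert variety of the dual class.
The coefficient of this term counts the maps $\PP^1\to X$ of degree $a$ sending $t+1$ fixed points into general translates of $Y_0,\dots,Y_t$ \cite[Section~6]{FW}.
The space of stable maps is proper, so for arbitrary translates some stable map of degree $a$ meets all of $Y_0,\dots,Y_t$.
Its image is a point or a connected curve of degree at most $a$.

This conclusion holds over every algebraically closed field of characteristic zero.
In positive characteristic, the standard Schubert varieties and the elements of $G$ lift to the Witt vectors, and we obtain the same conclusion by specializing the curve.

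This proves the first assertion.
Under the hypotheses of the second, we must have $a=2$.
Then $\sigma=1$, and $Y_0$ is an arbitrary point.
\end{proof}

The ordering argument in the next proof is modeled on \cite[Lemma~3.9]{Mas}.

\begin{lem}\label{lem:numerical}
Let $X$ be a generalized Grassmannian of dimension at least three.
Let $Y_1,\dots,Y_t$ be smooth Schubert varieties whose codimensions satisfy
\[
	\iota\ge c_1\ge\dots\ge c_t\ge2,\qquad\sum_{j<t}(c_j-1)<\iota.
\]
If no line meets them all, then one of the following holds.
\begin{enumerate}
	\item $t=2$ and $c_1=c_2=\iota$.
	\item $t=\iota$, the group $G$ has type $A$, and there is an isomorphism $X\cong\Gr(2,V)$ under which $Y_j=\Gr(2,W_j)$ for hyperplanes $W_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b\coloneqq c_t-1$.
Then $1\le b\le\iota-1$ and $(t-1)b\le\iota-1$, so
\[
	\sum_jc_j=\sum_{j<t}(c_j-1)+b+t\le\iota+b+\frac{\iota-1}b\le2\iota.
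\]
By Lemma~\ref{lem:quantum}, equality holds throughout.
Thus all $c_j$ are equal, $(t-1)b=\iota-1$, and $b\in\{1,\iota-1\}$.
The value $b=\iota-1$ gives (1).

Let $b=1$, so that $t=\iota$.
Index Schubert classes by Weyl group elements whose length is the codimension.
Then $Y_j$ has index $s_{\beta_j}s_\alpha$ for a simple root $\beta_j$ adjacent to $\alpha$.
Let $Q$ be the parabolic subgroup whose Levi factor has $\alpha$ as its only simple root.
The points of $G/Q$ parametrize the translates of the Schubert line.
Those meeting $Y_j$ form a Schubert divisor $\Delta_j$ of index $s_{\beta_j}$, which is the pullback of an ample divisor on $G/P_{\beta_j}$.

Suppose that $\dim G/P_{\beta_j}\ge t$ for all $j$.
Let $A$ be ample on $G/Q$, and put $N\coloneqq\dim G/Q$.
The Khovanskii--Teissier inequality for nef divisors \cite[Section~1.6]{Laz} gives
\[
	(\Delta_1\cdots\Delta_t\cdot A^{N-t})^t\ge\prod_j(\Delta_j^t\cdot A^{N-t})>0.
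\]
Then the $\Delta_j$ have a common point, contrary to the hypothesis.
So $\dim G/P_\beta<\iota$ for some $\beta$ adjacent to $\alpha$.
With our convention on $(G,\alpha)$, the standard values are as follows.
\[
\begin{array}{c|cccccccc}
	G&A_n&B_n,C_n&D_n\ (n\ge4)&E_6&E_7&E_8&F_4&G_2\\\hline
	\min\dim G/P_\beta&n&2n-1&2n-2&16&27&57&15&5\\
	\max\iota&n+1&2n-1&2n-2&12&18&29&11&3
\end{array}
\]
Hence $G$ has type $A$ and $\beta$ is an end node.
As $\dim X\ge3$, we get $X\cong\Gr(2,V)$ with $\dim V\ge4$.

If $\dim V\ge5$, then every sub-Grassmannian of codimension two has the form in (2).
If $\dim V=4$, then there are two families of planes, exchanged by duality.
In this case, $G/Q$ is a divisor of bidegree $(1,1)$ in $\PP^3\times\PP^3$, and the two families give the two hyperplane classes $h,h'$.
Since $h^ah'^{4-a}\ne0$ for $1\le a\le3$, all the $Y_j$ belong to one family.
\end{proof}

\subsection{Singular intersections of centers}

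We now remove the hypothesis of clean intersection from the results of Section~\ref{sec:prelim}.

\begin{prop}\label{prop:structure}
In Setting~\ref{set:schubert}, assume either that $\tilde X$ is Fano, or that \cT, \cP, and \cL\ hold.
Then $\tilde X$ is smooth, and \cT, \cP, \cL, and \eqref{eq:K} all hold.
\end{prop}

\begin{proof}
If the centers meet cleanly, this follows from Proposition~\ref{prop:local} and Lemmas~\ref{lem:wonderful} and~\ref{lem:lift}.
By Theorem~\ref{thm:smooth} and Lemma~\ref{lem:sub}, this covers long roots and $F_4/P_{\alpha_4}$.

In general, if some line meets $Z_i$ and lies in no center, then $r_i\le\iota$.
This needs proof only when $\tilde X$ is Fano.
In that case $K_{\tilde X/X}\ge(r_i-1)E_i$, because $\tilde X$ dominates $\Bl_{Z_i}X$, so the strict transform of the line has anticanonical degree at most $\iota-(r_i-1)$.
By Lemma~\ref{lem:lines}, such a line exists for every maximal center.
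So there are no centers if $X=F_4/P_{\alpha_3}$.

It remains to treat $X=\SG(d,V)$.
The lines through a point $P$ do not all lie in one $A_v$, because the spaces $U^\perp$, for hyperplanes $U\subseteq P$, span $V$.
So a general line through $P$ lies in no center, and all centers are in the list \eqref{eq:list}.
Call the centers $A_v$ \emph{small} and the others \emph{large}, after their codimension.
Small centers are maximal and have weight $d-1$.

\smallskip\noindent\emph{Step 1: the locus of singular intersections.}
The scheme $A_L$ is the zero scheme of $\omega$ on $\Gr(d,L^\perp)$.
At a point $P$, the differential of this section is a map $\operatorname{Hom}(P,L^\perp/P)\to\bigwedge^2P^\vee$ with cokernel $\bigwedge^2(P\cap L)^\vee$.
So $A_L$ is smooth at $P$ if $\dim P\cap L\le1$.
Passing to $U^\perp/U$ shows the same for $A_L\cap\{P\mid U\subseteq P\}$.
If $L$ is Lagrangian, then these schemes are sub-Grassmannians of $\Gr(d,V)$.
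So are all nonempty intersections that involve a center of codimension $\iota$.
Therefore the centers meet cleanly outside
\[
	\Sigma\coloneqq\bigcup_L\{P\in A_L\mid\dim P\cap L\ge2\},
\]
where $L$ runs over the non-Lagrangian subspaces spanned by vectors $v$ of small centers $A_v$.
We may assume that $\Sigma\ne\emptyset$; in particular, there are at least two small centers.

Fix $L$ contributing to $\Sigma$, and put $R\coloneqq L\cap L^\perp$ and $e\coloneqq\dim R-2\le n-3$.
Each $P$ in its contribution satisfies $U\subseteq P\subseteq R^\perp$ for a plane $U\subseteq R$, and these planes depend on $2e$ parameters.
The condition $U\subseteq P$ has codimension $2\iota-3$.
Given this, the condition $P\subseteq R^\perp$ has codimension at least $e\min\{d-2,2\}$, as one sees by imposing it only on a subspace of $P/U$ of dimension $\min\{d-2,2\}$.
This bounds $\codim\Sigma$ from below by $2n+1$ for $d=2$, by $3n-4$ for $d=3$, and by $2\iota-3$ for $d\ge4$.
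Since $n>d$, we obtain
\begin{equation}\label{eq:Sigma}
	\codim\Sigma\ge\iota+2\quad(d\le3),\qquad\codim\Sigma\ge\iota+d\quad(d\ge4).
\end{equation}
In particular, no center lies in $\Sigma$.
Apply Proposition~\ref{prop:local} and Lemma~\ref{lem:wonderful} to $X\setminus\Sigma$, and use Lemma~\ref{lem:lift}.
Under either hypothesis, we find that \cP\ holds, that smoothness, \cT, and $K_{\tilde X/X}=\sum_im_iE_i$ hold over $X\setminus\Sigma$, and that
\begin{equation}\label{eq:weakL}
	w(\ell)<\iota\quad\text{for every line $\ell$ disjoint from $\Sigma$.}
\end{equation}

\smallskip\noindent\emph{Step 2: counting small centers.}
We claim the following.
\begin{enumerate}
	\item[(a)] If there are $t$ small centers, then $t(d-1)<\iota$.
	\item[(b)] If $t$ small centers do not contain a large center $Z_i$, then $r_i-1+t(d-1)<\iota$.
\end{enumerate}
Otherwise, take a smallest collection of centers violating (a) or (b), and let $b$ be the left-hand side.
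Then $\iota\le b\le\iota+d-2$, and $b=\iota$ for $d=3$ by parity.
By Lemma~\ref{lem:numerical}, some line meets the whole collection.
By Lemma~\ref{lem:lines}, such lines form a subset of codimension at most $b$ in the smooth variety $\Fc$.
The lines meeting $\Sigma$ have codimension greater than $b$, by \eqref{eq:Sigma}.
So a line of weight at least $b$ misses $\Sigma$, which contradicts \eqref{eq:weakL}.

Suppose that all centers are small.
If \cT\ holds, they meet transversely.
If $\tilde X$ is Fano, note that the fibers of $\pi$ have dimension less than $\iota$ by (a), so $\pi^{-1}(\Sigma)$ contains no divisor.
Then $K_{\tilde X/X}=\sum_i(d-1)E_i$, and the centers meet transversely by Lemma~\ref{lem:fiber}.
In both cases they meet cleanly, and we are done.
So we may assume that there is a large center.

\smallskip\noindent\emph{Step 3: the large center is unique.}
Suppose that $B_v$ is a center.
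By (b), we have $d=2$ and exactly two small centers, $A_v$ and $A_{v'}$.
The plane $\langle v,v'\rangle$ is isotropic since $\Sigma\ne\emptyset$, so $M\coloneqq B_v\cap A_{v'}$ has codimension $\iota$.
The centers $B_v,A_v,A_{v'}$ already contribute $\iota-1$ to $\mu(M)$.
By Lemma~\ref{lem:weight}, $M$ is a center of weight zero, which contradicts \cP.

Hence $d=2$, and the large centers have codimension $\iota$.
By (b), they lie in every small center.
Let $L_0$ be the span of the vectors of all small centers.
Then each large center is $B_v\cap A_{L_0}$ with $v\in L_0$ and $\dim L_0=2$, or $\Gr(2,W)$ with $W\supseteq L_0$.
In both cases, $L_0$ is isotropic and the center contains $\Gr(2,L_0)\supseteq\Sigma$.

Any two distinct large centers are joined by a line missing $\Gr(2,L_0)$.
For $\Gr(2,W)$ and $\Gr(2,W')$, take the line through $\langle x,y\rangle$ and $\langle x,y'\rangle$, where $0\ne x\in L_0$, $y\in W\setminus W'$, and $y'\in W'\setminus W$.
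In the other cases, choose $x\in L_0^\perp\setminus L_0$, with $x\in W$ if one of the centers is $\Gr(2,W)$.
Both centers meet the projective space $B_x$, which misses $\Gr(2,L_0)$.
Such a line has weight at least $\iota$, contrary to \eqref{eq:weakL}.

So there is exactly one large center $Z$.
It contains $\Sigma$ and lies in every center.
Hence \cT\ holds everywhere, and $\sum_im_i=\iota-1$ gives \cL.

\smallskip\noindent\emph{Step 4: smoothness over $\Sigma$.}
The variety $\tilde X$ is the joint blowup of $\Bl_ZX$ along the strict transforms of the small centers.
We show that these meet transversely over $\Sigma$.
It then follows that $\tilde X$ is smooth and that $\pi^{-1}(\Sigma)$ contains no divisor, which gives \eqref{eq:K}.

Let $P\in\Sigma$ have basis $p_1,p_2$, with $p_1=v$ if $Z=B_v\cap A_{L_0}$.
Write $V=P\oplus N\oplus P'$, where $P'$ is isotropic and $N=(P\oplus P')^\perp$.
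The planes spanned by $p_i+u_i+p_i'$ for $i=1,2$, with $u_i\in N$ and $p_i'\in P'$, form a chart of $\Gr(2,V)$.
Its coordinates are $u_1,u_2$ and $x_{ij}\coloneqq\omega(p_i',p_j)$, and $X$ has the equation $x_{12}-x_{21}+\omega(u_1,u_2)=0$.
The center $Z$ is given by $x=0$ together with $u_1=0$, or together with $u_1,u_2\in W\cap N$.
So there are linear coordinates $y_j,z_j$ $(1\le j\le2n-4)$ on $N\oplus N$ such that $\omega(u_1,u_2)=\sum_jy_jz_j$ and $Z=\{x=z=0\}$.
Each small center is cut out in $X$ by the two forms $\omega(u_i+p_i',v')$, where $v'$ is its vector, and these are linear forms in $(x,z)$.

Blow up the chart along $Z$, and let $[\xi:\zeta]\in\PP^{2n-1}$ be the homogeneous coordinates corresponding to $(x,z)$.
Then $\Bl_ZX$ is the hypersurface
\[
	\phi\coloneqq\xi_{12}-\xi_{21}+\sum_jy_j\zeta_j=0,
\]
and the strict transforms of the small centers are given by the same linear forms in $(\xi,\zeta)$.
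Fix a point $o$ over $P$.
Let $A_{v_1},\dots,A_{v_t}$ be the small centers whose strict transforms contain $o$, and put $L\coloneqq\langle v_1,\dots,v_t\rangle$.
Their forms span a space $P\otimes L$ of dimension $2\dim L$ and vanish at $o$, so $\dim L<n$.
Hence $\dim A_L\ge2n-3>\dim Z$.
Condition \cT\ at a point of $A_L\setminus Z$ shows that $v_1,\dots,v_t$ are independent.
So the $2t$ forms have independent differentials at $o$.

If $d\phi$ were in their span at $o$, then $\zeta=0$ at $o$, by the coefficients of the $dy_j$.
As $y=0$ at $o$, we would also have $\xi_{12}-\xi_{21}\in P\otimes L$.
This forces $P\subseteq L$, so all $\xi_{ij}$ vanish at $o$ as well, which is impossible.
This proves the transversality.
\end{proof}

\subsection{Characterization of Fano blowups}

It remains to find the configurations satisfying \cT, \cP, and \cL\ whose total weight is at least $\iota$.

\begin{lem}\label{lem:overlap}
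In Setting~\ref{set:schubert}, assume \cT, \cP, and \cL, and assume that some center contains two minimal centers.
Then $X$ is a projective space, and either $\sum_im_i<\iota$ or \cE1 holds.
\end{lem}

\begin{proof}
Let $Z_1,Z_2$ be two minimal centers in a common center.
They are disjoint, and $r_1,r_2\le\iota$.

If $X$ is symplectic, then both are properly contained in some $A_v$.
By \eqref{eq:list}, one of them has codimension $\iota$, we have $d=2$, and both meet the projective space $B_v$.
A line joining them has weight at least $\iota$, a contradiction.

So all centers are sub-Grassmannians, or all are linear.
Let $M$ be the intersection of the centers containing $Z_1\cup Z_2$, and let $c$ be its codimension.
By Lemma~\ref{lem:sub}(1) and Lemma~\ref{lem:quantum} applied to $M$, a connected curve of some degree $a\ge1$ joins $Z_1$ and $Z_2$, where
\[
	a\iota_M\le r_1+r_2-2c\le2(\iota-c).
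\]
If $X$ is not a projective space, then $\iota_M>\iota-c$ by Lemma~\ref{lem:sub}(2).
So $a=1$ and $r_1+r_2\ge\iota+c+1$.
By Lemma~\ref{lem:weight}, this line has weight at least $r_1+r_2-2-\mu(M)\ge\iota$, a contradiction.

Thus $X=\Gr(1,V)$ with $\dim V=\iota$.
Write $Z_j=\Gr(1,W_j)$, and let $M_{ij}$ be the span of $Z_i$ and $Z_j$.
Consider disjoint minimal centers $Z_i,Z_j$ with $M_{ij}\ne X$.
Then $\codim M_{ij}=r_i+r_j-\iota$, so the centers containing $Z_i$ or $Z_j$ have total weight $r_i+r_j-2-\mu(M_{ij})\ge\iota-1$.
Every point of $M_{ij}$ lies on a line meeting $Z_i$ and $Z_j$.
By \cL\ and Lemma~\ref{lem:weight}, this total weight is exactly $\iota-1$, and
\begin{equation}\label{eq:pair}
	\begin{gathered}
	M_{ij}\text{ is a center or a hyperplane,}\\
	\text{and every center meeting $M_{ij}$ contains $Z_i$ or $Z_j$.}
	\end{gathered}
\end{equation}

Assume that $\sum_im_i\ge\iota$.
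Then there is a third minimal center $Z_3$, and it misses $M_{12}$.
So the sum $W_1+W_2+W_3$ is direct, and \eqref{eq:pair} holds for all three pairs.
Suppose that the span $M'$ of the three centers is not $X$.
Then $M_{12}$ and $M_{13}$ are centers whose codimensions add up to $r_1+\codim M'$, and
\[
	r_1-1\ge m_1+\mu(M_{12})+\mu(M_{13})-\mu(M')\ge m_1+r_1-1.
\]
This contradicts \cP, so $V=W_1\oplus W_2\oplus W_3$.

If $Z_4$ were a fourth minimal center, the same argument would show that $V$ is the direct sum of any three of $W_1,\dots,W_4$.
All four would have dimension $\iota/3$, which is at least two since $\iota\ge4$.
Then $M_{34}$ would be a center meeting $M_{12}$ and containing neither $Z_1$ nor $Z_2$, contrary to \eqref{eq:pair}.
Hence \cE1 holds.
\end{proof}

\begin{prop}\label{prop:classify}
In Setting~\ref{set:schubert}, assume \cT, \cP, \cL, and $\sum_im_i\ge\iota$.
Then \cE1 or one of the following holds.
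\begin{enumerate}
	\item[(i)] $s\ge2$, all centers have codimension $\iota$, and no line meets two of them.
	\item[(ii)] $s\ge\iota$, and $X\cong\Gr(2,V)$ with $Z_i=\Gr(2,W_i)$ for hyperplanes $W_i$, any $\iota$ of which have intersection zero.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:overlap}, we may assume that no center contains two minimal centers.
List the minimal centers as $Z_1,Z_2,\dots$ by decreasing codimension.
By \eqref{eq:total}, there is a least $t$ with $\sum_{j\le t}(r_j-1)\ge\iota$.
By \cL, no line meets all of $Z_1,\dots,Z_t$, so Lemma~\ref{lem:numerical} applies.

In its first case, $r_1=r_2=\iota$.
Any center $Z_i$ fails to contain $Z_j$ for some $j\in\{1,2\}$.
A line meeting both would have weight at least $\iota-1+m_i$, so there is none.
Lemma~\ref{lem:numerical} for this pair gives $r_i=\iota$.
Then all weights are $\iota-1$, and \cL\ gives (i).

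In its second case, $r_1=2$, so all centers have codimension two and weight one.
Applying the lemma to every set of $\iota$ centers, we get an isomorphism $X\cong\Gr(2,V)$ under which all centers come from hyperplanes.
If $\iota$ of these hyperplanes contained a vector $x\ne0$, then any line in the projective space $\{P\mid x\in P\}$ would have weight at least $\iota$.
This gives (ii).
\end{proof}

\begin{thm}\label{thm:main}
In Setting~\ref{set:schubert}, conditions \textup{(1)}, \textup{(2)}, and \textup{(3)} of Theorem~\ref{intro:main} are equivalent.
\end{thm}

\begin{proof}
Assume (3).
If $\sum_im_i<\iota$, then (2) is clear.
In \cE1, the total weight is $\iota$ by \eqref{eq:triangle}, and no line meets all three minimal centers.
In \cE2, the total weight is $2\iota-2$, and a line meets at most one center.
In \cE3, the total weight is $s$; the planes parametrized by a line share a vector $x\ne0$, and the line meets $Z_i$ only if $x\in W_i$.
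So (2) holds in every case.

Conversely, (2) implies (3) by Proposition~\ref{prop:classify}.
Indeed, $\sum_im_i<2\iota$ forces $s=2$ in case (i), since $\iota\ge3$, and it forces $s<2\iota$ in case (ii).

In case (ii), the centers meet transversely by \cT, and \cite[Theorem~1.1]{Mas}, recalled in the introduction, says that $\tilde X$ is Fano exactly when $s<2\iota$.
Together with Propositions~\ref{prop:structure} and~\ref{prop:positive}, this shows that the equivalent conditions (2) and (3) imply (1).

Finally, assume (1).
Then \cT, \cP, and \cL\ hold by Proposition~\ref{prop:structure}.
By Proposition~\ref{prop:classify} and the previous paragraph, (3) follows once we exclude case (i) with $s\ge3$.
In that case, Lemma~\ref{lem:quantum} gives a connected curve of degree two that meets $Z_1$ and $Z_2$ and passes through a point of $Z_3$.
It is irreducible, because a line meets at most one center.
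It lies in no center, because the centers are disjoint.
Its strict transform has anticanonical degree at most $2\iota-3(\iota-1)\le0$, a contradiction.
\end{proof}

\begin{exa}\label{exa:sympl}
Let $X=\SG(2,V)$ with $\dim V=6$, so that $\iota=5$.
Take a Lagrangian subspace $W$ and independent vectors $v,v'\in W$.
The centers $\Gr(2,W)$, $A_v$, $A_{v'}$ have weights $2,1,1$.
The last two meet transversely except at the point $\langle v,v'\rangle\in\Gr(2,W)$, where their intersection is singular.
So \cT\ and \cP\ hold, and $\tilde X$ is a Fano variety of dimension seven and Picard number four.
Thus the situation of Step~4 in Proposition~\ref{prop:structure} does occur.
\end{exa}

\subsection{Ordinary Grassmannians}

We finish by making \cE2 explicit in type $A$.
By duality, we may assume that $2d\le\dim V$.

\begin{cor}\label{cor:grass}
In Setting~\ref{set:schubert}, let $X=\Gr(d,V)$ with $2d\le\dim V=n+1$.
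Then \cE2 holds exactly in cases \textup{(3)} and \textup{(4)} of Theorem~\ref{intro:grass}.
Hence that theorem holds.
\end{cor}

\begin{proof}
Here $\iota=n+1$.
For $d=1$, no center has codimension $\iota$.
For $d\ge2$, two points $P_1,P_2$ lie on a common line if and only if $\dim P_1\cap P_2\ge d-1$.
In $\Gr(2,4)$, the centers of codimension $\iota$ are the points, and the assertion follows.

Assume that $n\ge4$, and put $e\coloneqq n+1-d\ge d$.
The center $\{P\mid U\subseteq P\subseteq W\}$, with $u\coloneqq\dim U$ and $c\coloneqq\codim W$, has codimension $ue+c(d-u)$.
This equals $d+e$ exactly in the following cases:
\[
	\text{(a) }u=0,\ cd=n+1;\qquad
	\text{(b) }u=1,\ c=d=2;\qquad
	\text{(c) }u=2,\ c=0,\ d=e.
\]
Let $d=2$.
Two centers of type (a) or (b) are joined by a line if and only if $W_1\cap W_2\ne0$.
We have $c\le(n+1)/2$, with equality only in (a).
So \cE2 amounts to case (3).

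Let $d\ge3$.
Two centers of type (a) are joined by a line, because
\[
	\dim W_1\cap W_2\ge(n+1)(d-2)/d\ge2(d-2)\ge d-1.
\]
By duality, so are two centers of type (c).
For one center of each type, we have $n+1=2d$ and $\dim U=\codim W=2$.
They are joined by a line if and only if some $P\supseteq U$ has $\dim P\cap W\ge d-1$, that is, if and only if $U\cap W\ne0$.
So \cE2 amounts to case (4).
The last assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

In dimension four, we obtain a complement to \cite[Theorems~1.2 and~1.3]{Mas}.

\begin{cor}
Let $\tilde X$ be the joint blowup of $\PP^4$ or of a smooth quadric fourfold along $s$ distinct planes.
If $\tilde X$ is Fano, then the planes meet transversely.
If both families of planes on the quadric occur, then $\tilde X$ is Fano if and only if the planes meet transversely and $s\le3$.
\end{cor}

\begin{proof}
No center contains another, so all weights are one and \cT\ means transversality.
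On the quadric, $\iota=4$, and planes from both families do not form an exceptional configuration.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
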